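# Polynomial maps between commutative groups, degree by degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Schauz computed the largest functional degree of a map between finite commutative $p$-groups. We determine the whole degree filtration. For every finitely generated commutative group $A$, every commutative group $B$ and every $n$, we compute the group of maps $A\to B$ of degree at most $n$. Equivalently, we find the cyclic decomposition of $\mathbb Z[A]$ modulo each power of its augmentation ideal. For finite $p$-groups we give a normal form, built from Gaussian binomial coefficients, from which the degree of a map can be read off. We also determine the set of functional degrees for arbitrary pairs of commutative groups.

## 1. Introduction

Let $A$ and $B$ be commutative groups. For $F:A\to B$ put $\Delta_gF(y)=F(y+g)-F(y)$. The *functional degree* $\operatorname{fdeg}F$ is the least $n$ such that all $(n+1)$-fold differences of $F$ vanish. It is $\infty$ if there is no such $n$, and $\operatorname{fdeg}0=-\infty$. If $I_A$ is the augmentation ideal of $\mathbb Z[A]$, the maps of degree at most $n$ form the group
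$$\mathcal F_n(A,B)=\operatorname{Hom}(\mathbb Z[A]/I_A^{n+1},B).$$
Let $\mathcal D(A,B)$ be the set of degrees of maps $A\to B$. Let $\delta(A,B)$ be its supremum, and $\delta^\circ(A,B)$ the supremum of its elements other than $\infty$.

### Known results

**The largest degree.** Answering a question of Aichinger and Moosbauer [AM], Clark and Schauz [CS, Theorem 4.9] computed $\delta(A,B)$; see also [Sc]. The central case of their theorem is
$$\delta\Big(\bigoplus_{i=1}^r\mathbb Z/p^{\alpha_i},\ \mathbb Z/p^\beta\Big)=\sum_{i=1}^r(p^{\alpha_i}-1)+(\beta-1)(p-1)p^{\max_i\alpha_i-1}.\tag{1}$$
As a formula for the nilpotency class of a wreath product, (1) goes back to Liebeck [L]. Shield [Sh] extended it to non-commutative groups.

Clark and Schauz also found $\mathcal D(A,B)$ for a class of pairs that includes the finitely generated ones. They left the general case open, including $A=B=\mathbb Z(p^\infty)$ [CS, Example 4.12].

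**The groups $\mathcal F_n(A,B)$.** Formula (1) says only when $\mathcal F_n(A,B)$ contains every map. For finite $A$, the structure of $\mathcal F_n(A,B)$ is known in the following cases.

- For cyclic $A$, the group $I_A/I_A^{n+1}$ is the reduced complex $K$-group of a lens space, whose structure is classical.
- For elementary abelian $A$, it is given by Tao and Ziegler's classification of non-classical polynomials [TZ, Lemma 1.7]; see also [CGK].
- For $n=2$, see Jamneshan and Thom [JT, Proposition 1.6].
- For $n\le3$ and $A=(\mathbb Z/2^d)^r$, see Milićević [M, Appendix A].

Jamneshan and Thom note that no classification is known for polynomial maps from an arbitrary finite abelian group to the torus.

On the group ring side, Hales [H] determined the graded ring $\bigoplus_n I_A^n/I_A^{n+1}$, and Bak and Tang [BT] gave a presentation and a basis of $I_A^n$. The graded ring determines the order of $I_A/I_A^{n+1}$. To count the maps $A\to\mathbb Z/p^\beta$ of each degree one needs its cyclic decomposition, which to my knowledge has not been determined before.

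### New results

Fix a prime $p$ and let $A=\bigoplus_{i=1}^r\mathbb Z/p^{\alpha_i}$ with all $\alpha_i\ge1$. Put
$$\Omega=\{a\in\mathbb N^r: a_i<p^{\alpha_i}\text{ for all }i\},\qquad |a|=\sum_i a_i,\qquad \binom ya=\prod_i\binom{y_i}{a_i}.$$
For $a\in\Omega$ and each $i$ with $a_i\neq0$, put
$$s_i=\lfloor\log_pa_i\rfloor,\qquad l_i=\alpha_i-s_i\ge1,\qquad \lambda_i=(p-1)p^{s_i}.$$
With the convention $\max\emptyset=0$, define for $k,n\ge0$
$$w_k(a)=|a|+\sum_{j=1}^k\max\{\lambda_i: a_i\ne0,\ l_i\le j\},\qquad e_n(a)=\#\{k\ge0:w_k(a)\le n\}.$$
Thus $e_n(0)=\infty$, and $e_n(a)$ is finite for $a\neq0$. Let $T=\mathbb Q_p/\mathbb Z_p$, the $p$-primary part of the torus $\mathbb R/\mathbb Z$.

**Theorem 1 (normal form).**

(a) *For all $k\ge0$ and $a\in\Omega$ there is a map $P_{k,a}:A\to T$ with*
$$p^kP_{k,a}(y)=\frac1p\binom ya\qquad\text{and}\qquad \operatorname{fdeg}P_{k,a}\le w_k(a).$$
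*Such maps are given by formula (8) below.*

(b) *Fix any such maps. Every $F:A\to T$ is uniquely a finite sum $F=\sum c_{k,a}P_{k,a}$ with $c_{k,a}\in\{0,\dots,p-1\}$, and*
$$\operatorname{fdeg}F=\max\{w_k(a):c_{k,a}\ne0\}\qquad\text{if }F\neq0.$$
*Moreover, $p^\beta F=0$ if and only if $c_{k,a}=0$ whenever $k\ge\beta$.*

**Theorem 2 (structure).** *For every $n\geq0$ and every commutative group $B$,*
$$\mathbb Z[A]/I_A^{n+1}\cong\mathbb Z\oplus\bigoplus_{0\ne a\in\Omega}\mathbb Z/p^{e_n(a)},\qquad \mathcal F_n(A,B)\cong B\oplus\bigoplus_{0\ne a\in\Omega}B[p^{e_n(a)}]$$
*as additive groups.*

Section 5 extends Theorem 2 to all finitely generated $A$.

**Corollary 3.** *The number of maps $A\to\mathbb Z/p^\beta$ of degree at most $n$ is*
$$p^{\#\{(k,a)\,:\ 0\le k<\beta,\ a\in\Omega,\ w_k(a)\le n\}}.$$

Formula (1) is the top case of Corollary 3. Indeed, the largest $w_k(a)$ with $k<\beta$ occurs at $k=\beta-1$ and $a=(p^{\alpha_i}-1)_i$, where it equals the right side of (1). Our proofs of these results do not use (1).

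If all $\alpha_i=1$, then $w_k(a)=|a|+k(p-1)$ for $a\ne0$, as in [TZ]. For $n=2$ we recover the formula of [JT]. For a new example, $A=\mathbb Z/8\oplus\mathbb Z/2$ gives
$$I_A/I_A^5\cong\mathbb Z/64\oplus\mathbb Z/16\oplus(\mathbb Z/8)^2\oplus(\mathbb Z/4)^2\oplus(\mathbb Z/2)^2 .$$

Our last result is more elementary and treats the cases left open in [CS]. Let $A$ and $B$ now be arbitrary nontrivial commutative groups.

- Call a prime $p$ *active* if $pA\ne A$ and $B[p]\ne0$.
- Call an active prime *tame* if $B[p^\infty]$ has finite exponent and $\sup_j|A/p^jA|<\infty$. In that case let $A_{(p)}$ be the eventual value of $A/p^jA$.
- Let $\sigma(A,B)$ be the supremum of the $n\ge1$ for which there is a nonzero symmetric $n$-additive map $A^n\to B$. Put $\sigma(A,B)=0$ if there is no such $n$.

**Theorem 4.** *If there are infinitely many active primes, or if some active prime is not tame, then $\delta^\circ(A,B)=\infty$. Otherwise, with $B'=B/\bigoplus_{p\ \mathrm{active}}B[p^\infty]$,*
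$$\delta^\circ(A,B)=\max\Big(\sigma(A,B'),\ \max_{p\ \mathrm{active}}\delta(A_{(p)},B[p^\infty])\Big).$$
*The terms $\delta(A_{(p)},B[p^\infty])$ are given by (1), with $p^\beta$ the exponent of $B[p^\infty]$. If $A$ is torsion, then $\sigma(A,B')$ is $1$ when $\operatorname{Hom}(A,B')\ne0$ and $0$ otherwise. In particular, $\delta^\circ(\mathbb Z(p^\infty),\mathbb Z(p^\infty))=1$.*

This determines $\mathcal D(A,B)$. By [CS, Lemma 2.6 and Theorem 4.9], that set consists of $-\infty$, the integers $n$ with $0\le n\le\delta^\circ(A,B)$, and possibly $\infty$. The value $\infty$ is absent exactly when, for some $p$, $A$ is a finite $p$-group and $B$ is a $p$-group.

## 2. Preliminaries

Let $A=\bigoplus_i\mathbb Z/p^{\alpha_i}$, with standard generators $g_i$. Put $R=\mathbb Z_p[A]$, where $\mathbb Z_p$ denotes the $p$-adic integers. Put $x_i=[g_i]-1$ and $I=(x_1,\dots,x_r)$, and set $I^n=R$ for $n\le0$.

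A map $F:A\to T$ extends $\mathbb Z_p$-linearly to $R$. Writing $\Delta^a=\prod_i\Delta_{g_i}^{a_i}$, we have $F(x^a)=\Delta^aF(0)$. Also,
$$\operatorname{fdeg}F\le n\iff F(I^{n+1})=0\iff \Delta^\nu F=0\text{ for all }\nu\in\mathbb N^r\text{ with }|\nu|=n+1 .$$
By Lucas' theorem, the functions $\binom ya \bmod p$, for $a\in\Omega$, are well defined on $A$. They form the basis of $\mathbb F_p^A$ dual to the basis $(x^a)_{a\in\Omega}$ of $R/pR$.

For $s\ge0$ and $l\ge1$ put
$$N_{s,l}(q)=\frac{q^{p^{s+l}}-1}{q^{p^s}-1}=\prod_{t=s+1}^{s+l}\Phi_{p^t}(q).$$
This polynomial is monic with simple roots. Its roots are the roots of unity of order $p^t$ with $s<t\le s+l$.

**Lemma 5.** *Let $S=\mathbb Z_p[[x]]$, $\lambda=(p-1)p^s$ and $\mathfrak n=(p,x^\lambda)\subset S$. Then*
$$N_{s,l}(1+x)=\varepsilon\cdot(p^l+p^{l-1}x^\lambda+\eta)\quad\text{with }\varepsilon\in1+xS,\ \ \eta\in x^{\lambda+1}\mathfrak n^{l-1}.$$
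*In particular, $N_{s,l}(1+x)\equiv p^l+p^{l-1}x^\lambda \pmod{x\mathfrak n^l}$.*

*Proof.* The polynomial $\Phi_{p^t}(1+x)$ has constant term $p$ and is congruent to $x^{\varphi(p^t)}$ modulo $p$. So it equals $p\varepsilon_t+x^{\varphi(p^t)}$ with $\varepsilon_t\in1+xS$. Modulo $x^{\lambda+1}$, the series $\varepsilon_t^{-1}\Phi_{p^t}(1+x)$ is therefore $p+x^\lambda$ for $t=s+1$, and $p$ for $t>s+1$. All these series lie in $\mathfrak n$. Multiplying them gives the claim. ∎

### The leading coordinates

In Sections 3 and 4 we fix $a\in\Omega$ and $k\geq0$. Put
$$J=\{i:a_i\ne0\},\qquad \mu_j=\max\{\lambda_i:i\in J,\ l_i\le j\},\qquad \Lambda_j=\mu_1+\dots+\mu_j .$$
Then $w_k(a)=|a|+\Lambda_k$ and $0=\mu_0\le\mu_1\le\cdots$.

For each $j$ with $1\le j\le k$ and $\mu_j>\mu_{j-1}$, choose an $i\in J$ with $l_i=j$ and $\lambda_i=\mu_j$. Renumber the coordinates so that the chosen ones are $1,\dots,m$, in order. The case $m=0$ is allowed. Then
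$$l_1<\dots<l_m\le k,\qquad s_1<\dots<s_m .$$
Put $k_h=l_{h+1}-1$ for $h<m$, and $k_m=k$. We have $\mu_j=\lambda_h$ for $l_h\le j\le k_h$, and $\mu_j=0$ for the remaining $j\le k$. Hence
$$\Lambda_k=b_1+\dots+b_m,\qquad\text{where } b_h=(k_h-l_h+1)\lambda_h .\tag{2}$$
The construction also gives:
$$\text{if } i\in J\text{ and } l_i\le k,\text{ then some } h\le m\text{ has } l_h\le l_i\text{ and } s_h\ge s_i.\tag{3}$$

## 3. The lower bound for degrees

**Proposition 6.** $p^kx^a\in I^{w_k(a)}+p^{k+1}R$.

The proof rests on a one-variable lemma. We keep the notation of Lemma 5.

**Lemma 7.** *Let $K\ge l\geq 1$ and $f=(1+x)^{p^{s+l}}-1$. There is $v\in S$ with $v\equiv x^{p^s}\pmod p$ such that*

(i) $p^Kv\in fS+x^{p^s+(K-l+1)\lambda}\,\mathfrak n^{l-1}$;

(ii) $p^jv\in fS+x^{(j-l+1)\lambda}\,\mathfrak n^{l-1}$ *for $l\le j\le K$.*

*Proof.* Let $L=(p,x^{p^s})\mathfrak n^K$. Since $\lambda\ge p^s$,
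$$p\mathfrak n^K=p^{K+1}S+px^\lambda\mathfrak n^{K-1}\subset p^{K+1}S+x^{p^s}\mathfrak n^K.$$
So $L$ is generated by $p^{K+1}$ and the elements $\tau_j=p^jx^{p^s+(K-j)\lambda}$ for $0\le j\le K$. Put
$$L'=p^{K+1}S+f\mathfrak n^{K-l}+(\tau_0,\dots,\tau_{l-1}).$$

We have $f=((1+x)^{p^s}-1)N_{s,l}(1+x)$, and the first factor lies in $x^{p^s}+pxS$. By Lemma 5, $f\in\mathfrak n^l$ and
$$f\equiv x^{p^s}(p^l+p^{l-1}x^\lambda)\pmod{x\,(p,x^{p^s})\,\mathfrak n^l}.$$
Thus $L'\subset L$. For $l\le j\le K$, multiplying the congruence by $p^{j-l}x^{(K-j)\lambda}\in\mathfrak n^{K-l}$ shows that $\tau_j+\tau_{j-1}\in L'+xL$. Hence $L=L'+xL$, and $L=L'$ by Nakayama's lemma.

In particular $\tau_K=p^Kx^{p^s}$ lies in $L'$. So there is $v\equiv x^{p^s}\pmod p$ with
$$p^Kv=Hf+\rho,\qquad H\in\mathfrak n^{K-l},\qquad \rho\in(\tau_0,\dots,\tau_{l-1})=x^{p^s+(K-l+1)\lambda}\mathfrak n^{l-1}.$$
This proves (i).

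For (ii), note that
$$\mathfrak n^d=\Big\{\sum_\nu c_\nu x^\nu\in S:\ \operatorname{ord}_pc_\nu\ge d-\lfloor\nu/\lambda\rfloor\text{ for all }\nu\Big\}.\tag{4}$$
Let $M=(j-l+1)\lambda$, and let $H_0$ be the part of $H$ of degree less than $M$. By (4), $H'=p^{j-K}H_0$ has coefficients in $\mathbb Z_p$ and lies in $\mathfrak n^{j-l}$. So $p^jv-H'f\in\mathfrak n^j$. Also,
$$p^{K-j}(p^jv-H'f)=(H-H_0)f+\rho\in x^MS.$$
Therefore $p^jv-H'f\in\mathfrak n^j\cap x^MS$. By (4), this intersection is $x^M\mathfrak n^{l-1}$. ∎

*Proof of Proposition 6.* If $m=0$, then $w_k(a)=|a|$ and there is nothing to prove. Let $m\geq1$.

For $h\le m$, apply Lemma 7 with $(s,l,K)=(s_h,l_h,k_h)$. Let $v_h\in R$ be the image of $v$ under $x\mapsto x_h$. This substitution is defined because $R$ is $p$-adically complete and $x_h$ is nilpotent modulo $p$. It sends $f$ to $0$. Put
$$U_h=v_1\cdots v_h,\qquad W_h=\sum_{i\le h}(p^{s_i}+b_i),$$
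with $U_0=1$ and $W_0=0$. We prove by induction on $h\ge1$ that
$$p^jU_h\in I^{W_h-(k_h-j)p\lambda_h}\qquad(0\le j\le k_h).\tag{5}$$

First,
$$p^jU_{h-1}\in I^{W_{h-1}-(l_h-1-j)\lambda_h}\qquad(0\le j\le l_h-1).\tag{6}$$
For $h=1$ this holds because the exponent is at most $0$. For $h>1$ it follows from (5) for $h-1$, since $k_{h-1}=l_h-1$ and $p\lambda_{h-1}\le\lambda_h$. From (6) we get
$$(p,x_h^{\lambda_h})^{l_h-1}U_{h-1}\subset I^{W_{h-1}}.$$
Lemma 7(i) now gives $p^{k_h}U_h\in I^{W_h}$, which is (5) for $j=k_h$.

For $j<k_h$ we have $p^jU_h\in I^{W_{h-1}+(j-l_h+1)\lambda_h}$. This follows from Lemma 7(ii) if $j\ge l_h$, and from (6) if $j<l_h$. The exponent equals
$$W_h-p^{s_h}-(k_h-j)\lambda_h.$$
Since $p^{s_h}\le\lambda_h$, it is at least $W_h-(k_h-j)p\lambda_h$. This proves (5).

In particular $p^kU_m\in I^{W_m}$, and $U_m\equiv\prod_{h\le m}x_h^{p^{s_h}}\pmod p$. This monomial divides $x^a$. Multiplying by the complementary monomial and using (2) finishes the proof. ∎

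## 4. Construction of the maps $P_{k,a}$

Take a variable $q_i=1+u_i$ for each $i\in J$, and let $\mathfrak u=(u_i:i\in J)$. Define the finite ring
$$C=C_{k,a}=(\mathbb Z/p^{k+1})[q_i:i\in J]\Big/\Big(\big(N_{s_i,l_i}(q_i):i\in J\big)+\mathfrak u^{\Lambda_k+1}\Big).$$
The relations $N_{s_i,l_i}(q_i)=0$ will make a product of Gaussian binomial coefficients periodic. The relation $\mathfrak u^{\Lambda_k+1}=0$ will bound its degree. The main point is that these relations do not kill $p^k$.

**Proposition 8.** *In $C$ we have $p^k\mathfrak u=0$ and $p^k\ne0$.*

We need three lemmas.

**Lemma 9.** *Suppose $m\ge1$. Let $E$ be a commutative $\mathbb Z_p$-algebra with an ideal $\mathfrak u$ such that $\mathfrak u^{\Lambda_k+1}=0$. Let $u_1,\dots,u_m\in\mathfrak u$ satisfy $N_{s_h,l_h}(1+u_h)=0$. Then in $E$*
$$p^k=\pm\, p^{l_1-1}u_1^{b_1}\cdots u_m^{b_m}.$$

*Proof.* We show by induction on $j\le k$ that $p^j\in\mathfrak u^{\Lambda_j}$, and that
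$$p^j\equiv-p^{j-1}u_h^{\lambda_h}\pmod{\mathfrak u^{\Lambda_j+1}}\qquad\text{if } l_h\le j\le k_h.\tag{7}$$
For $j<l_1$ we have $\Lambda_j=0$, and there is nothing to prove.

Let $l_h\le j\le k_h$. Lemma 5, multiplied by $p^{j-l_h}$, gives
$$p^j+p^{j-1}u_h^{\lambda_h}\in u_h^{\lambda_h+1}(p,u_h^{\lambda_h})^{j-1}.$$
Since $\mu_1,\dots,\mu_{j-1}\le\lambda_h$, the induction hypothesis gives $(p,u_h^{\lambda_h})^{j-1}\subset\mathfrak u^{\Lambda_{j-1}}$. As $\Lambda_j=\Lambda_{j-1}+\lambda_h$, both assertions follow. Combining (7) for $j=l_1,\dots,k$ proves the lemma. ∎

For $1\le h<m$ define
$$\Pi_h=\prod_{d=s_{h+1}-s_h}^{\alpha_{h+1}-\alpha_h}\ \ \prod_{\substack{0<c<p^{s_h+1}\\ p\,\nmid\, c}}\big(q_{h+1}^{p^d}-q_h^{c}\big).$$
Since $\alpha_h=s_h+l_h$, this product has $(l_{h+1}-l_h+1)\lambda_h=b_h+\lambda_h$ factors.

**Lemma 10.** *The polynomial $N_{s_{h+1},l_{h+1}}(q_{h+1})$ lies in the ideal $(N_{s_h,l_h}(q_h),\Pi_h)$ of $\mathbb Z[q_h,q_{h+1}]$.*

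*Proof.* Divide it by $\Pi_h$, which is monic in $q_{h+1}$. We must show that the coefficients of the remainder are divisible by $N_{s_h,l_h}(q_h)$. That polynomial is monic with simple roots. So it suffices to show, for each of its complex roots $\zeta$, that $\Pi_h(\zeta,Q)$ divides $N_{s_{h+1},l_{h+1}}(Q)$.

Let $\zeta$ have order $p^t$, so that $s_h<t\le\alpha_h$. The roots of $Q^{p^d}-\zeta^c$ are simple and have order $p^{t+d}$, and $s_{h+1}<t+d\le\alpha_{h+1}$. Hence they are roots of $N_{s_{h+1},l_{h+1}}$. Different pairs $(d,c)$ give disjoint sets of roots, because the order of a root determines $d$ and the numbers $\zeta^c$ are distinct. ∎

The next lemma is a standard fact about initial forms. For $0\ne G\in\mathbb Z_p[u_1,\dots,u_m]$, let $G^*$ be its nonzero homogeneous part of lowest degree.

**Lemma 11.** *If $G_1^*,\dots,G_m^*$ is a regular sequence, then $G^*\in(G_1^*,\dots,G_m^*)$ for every nonzero $G\in(G_1,\dots,G_m)$.*

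*Proof.* Write $G=\sum H_iG_i$, and let $\nu$ be the least degree of the forms $(H_iG_i)^*$ with $H_i\neq0$.

If $\nu<\deg G^*$, the parts of degree $\nu$ give a homogeneous relation among the $G_i^*$. By regularity, it is a homogeneous combination of the Koszul relations $G_j^*\cdot G_i^*-G_i^*\cdot G_j^*=0$. Subtract from $(H_i)$ the same combination of the Koszul relations among the $G_i$. This preserves $G$ and increases $\nu$.

So we may assume $\nu=\deg G^*$. Taking parts of degree $\nu$ gives the claim. ∎

*Proof of Proposition 8.* If $m=0$, then $\Lambda_k=0$ and $l_i>k$ for all $i\in J$. Since $N_{s,l}(1)=p^l$, we get $C=\mathbb Z/p^{k+1}$ and $\mathfrak u=0$, as required.

Let $m\ge1$. By Lemma 9 and (2), $p^k\in\mathfrak u^{\Lambda_k}$. Hence $p^k\mathfrak u=0$.

To show that $p^k\ne0$, we map $C$ to a simpler ring. Put $\Pi_0=N_{s_1,l_1}(q_1)$ and
$$D=\mathbb Z_p[u_1,\dots,u_m]\big/\big((\Pi_0,\dots,\Pi_{m-1})+(u_1,\dots,u_m)^{\Lambda_k+1}\big).$$
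By Lemma 10 and induction, $N_{s_h,l_h}(q_h)=0$ in $D$ for all $h\le m$. By Lemma 9, $p^k=\pm p^{l_1-1}u^b$ in $D$, where $u^b=\prod_hu_h^{b_h}$.

The initial forms of the $\Pi_h$ are
$$\Pi_0^*=p^{l_1},\qquad \Pi_h^*=\prod_{d,c}(p^du_{h+1}-c\,u_h)\quad(1\le h<m).$$
For $h\ge1$, the form $\Pi_h^*$ involves only $u_h$ and $u_{h+1}$. As a polynomial in $u_h$, it has degree $b_h+\lambda_h$ and its leading coefficient is a unit of $\mathbb Z_p$. Hence $\Pi_{m-1}^*,\dots,\Pi_1^*,\Pi_0^*$ is a regular sequence. The quotient by this sequence is free over $\mathbb Z/p^{l_1}$, with basis the monomials $u^\nu$ satisfying $\nu_h<b_h+\lambda_h$ for all $h<m$.

The monomial $u^b$ belongs to this basis, so $p^{l_1-1}u^b\notin(\Pi_0^*,\dots,\Pi_{m-1}^*)$. This term has degree $\Lambda_k$. If it vanished in $D$, it would be the initial form of an element of $(\Pi_0,\dots,\Pi_{m-1})$, contradicting Lemma 11. Hence $p^k\ne0$ in $D$. Since $D$ is local with $p$ in its maximal ideal, it follows that $p^k\notin p^{k+1}D$.

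Finally, define a ring homomorphism $C\to D/p^{k+1}D$ as follows.

- If $l_i>k$, send $q_i$ to $1$. Then $N_{s_i,l_i}(q_i)$ goes to $p^{l_i}=0$.
- If $l_i\le k$, choose $h$ as in (3) and send $q_i$ to $q_h^{p^{s_h-s_i}}$. Then $N_{s_i,l_i}(q_i)$ goes to $N_{s_h,l_i}(q_h)$, which is a multiple of $N_{s_h,l_h}(q_h)=0$.

The ideal $\mathfrak u$ is sent into $(u_1,\dots,u_m)$, so the homomorphism is well defined. Therefore $p^k\ne0$ in $C$. ∎

For $y,c\in\mathbb N$, the Gaussian binomial coefficient $\binom yc_q\in\mathbb Z[q]$ is given by
$$\sum_{y\ge0}\binom yc_qX^y=\frac{X^c}{(1-X)(1-qX)\cdots(1-q^cX)}.$$
At $q=1$ it equals $\binom yc$. Part (ii) of the next lemma is a case of the classical $q$-Lucas theorem.

**Lemma 12.** *Let $\gamma(y)=\binom yc_q$ and $\Delta\gamma(y)=\gamma(y+1)-\gamma(y)$.*

(i) *For $n\ge c$, all values of $\Delta^n\gamma$ are divisible by $(q-1)^{n-c}$.*

(ii) *If $c<p^{s+1}$, then $\gamma(y+p^{s+l})\equiv\gamma(y)\pmod{N_{s,l}(q)}$.*

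*Proof.* The generating function gives the recurrence $\prod_{j=0}^c\big(\Delta-(q^j-1)\big)\gamma=0$. So for $n>c$,
$$\Delta^n\gamma=\sum_{i=1}^{c+1}\theta_i\,\Delta^{n-i}\gamma\qquad\text{with }\theta_i\in(q-1)^i\mathbb Z[q].$$
Part (i) follows by induction on $n$.

For (ii), let $\zeta$ be a root of $N_{s,l}$. Its order exceeds $c$, so $1,\zeta,\dots,\zeta^c$ are distinct. By the recurrence, $\gamma|_{q=\zeta}$ is a linear combination of the sequences $y\mapsto\zeta^{jy}$. It therefore has period $p^{s+l}$. As $N_{s,l}$ is monic with simple roots, (ii) follows. ∎

*Proof of Theorem 1(a).* By Lemma 12(ii), the formula $\Gamma(y)=\prod_{i\in J}\binom{y_i}{a_i}_{q_i}$ gives a well-defined map $\Gamma:A\to C$.

Let $|\nu|=w_k(a)+1$. If $\nu_i>0$ for some $i\notin J$, then $\Delta^\nu\Gamma=0$. Otherwise, Lemma 12(i) shows that the values of $\Delta^\nu\Gamma$ lie in $\mathfrak u^{|\nu|-|a|}=\mathfrak u^{\Lambda_k+1}=0$. Hence $\operatorname{fdeg}\Gamma\le w_k(a)$.

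By Proposition 8, the element $1\in C$ has additive order exactly $p^{k+1}$. Since $T$ is divisible, there is an additive map $\omega:C\to T$ with $\omega(1)=p^{-k-1}$. For any such $\omega$, put
$$P_{k,a}(y)=\omega\Big(\prod_{i\in J}\binom{y_i}{a_i}_{q_i}\Big).\tag{8}$$
Then $\operatorname{fdeg}P_{k,a}\le w_k(a)$. Since $\Gamma(y)\equiv\binom ya\pmod{\mathfrak u}$ and $p^k\mathfrak u=0$, we also have $p^kP_{k,a}(y)=\frac1p\binom ya$. ∎

**Example.** Let $A=(\mathbb Z/4)^2$, $a=(1,1)$ and $k=2$, so that $w_k(a)=3$. Then $C=(\mathbb Z/8)[u_1,u_2]/(4+6u_1,\,4+6u_2,\,\mathfrak u^2)$. Taking $\omega(1)=\frac18$ and $\omega(u_i)=\frac14$ gives the cubic $(y_1^2y_2+y_1y_2^2-y_1y_2)/8$.

## 5. The normal form and the group structure

*Proof of Theorem 1(b).* Every $F:A\to T$ is killed by some power $p^{k+1}$. We construct the expansion by induction on that power, starting from $F=0$.

The map $p^kF$ takes values in $\frac1p\mathbb Z/\mathbb Z$. By the duality of bases in Section 2,
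$$p^kF=\frac1p\sum_{a\in\Omega}c_{k,a}\binom ya,\qquad\text{where }\frac{c_{k,a}}p=F(p^kx^a),\quad 0\le c_{k,a}<p.$$
So $F'=F-\sum_ac_{k,a}P_{k,a}$ is killed by $p^k$. By induction, $F$ has an expansion involving only the $P_{j,a}$ with $j\le k$.

Suppose that $\operatorname{fdeg}F\le n$. Then $F$ vanishes on $I^{n+1}+p^{k+1}R$. By Proposition 6, $c_{k,a}=0$ whenever $w_k(a)>n$. Hence $\operatorname{fdeg}F'\le n$ as well. By induction, every $P_{j,a}$ that occurs in the expansion has $w_j(a)\le n$. The opposite inequality for $\operatorname{fdeg}F$ follows from part (a).

If two expansions of $F$ differ, let $j$ be the largest first index at which they differ. Multiplying their difference by $p^j$ gives a nontrivial linear relation modulo $p$ among the $\binom ya$, which is impossible. This proves uniqueness.

The last assertion follows from the construction and from $p^{j+1}P_{j,a}=0$. ∎

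Corollary 3 follows on identifying $\mathbb Z/p^\beta$ with $T[p^\beta]$.

*Proof of Theorem 2.* We have $\mathbb Z[A]/I_A^{n+1}=\mathbb Z\oplus M$ with $M=I_A/I_A^{n+1}$. Each $I_A^j/I_A^{j+1}$ with $j\geq1$ is a quotient of $A^{\otimes j}$. So $M$ is a finite $p$-group, and
$$M\cong\operatorname{Hom}(M,T)=\mathcal P:=\{F\in\mathcal F_n(A,T):F(0)=0\}.$$

Use the maps (8). They satisfy $P_{k,0}=p^{-k-1}$, and $P_{k,a}(0)=0$ for $a\ne0$. So Theorem 1(b) gives $|\mathcal P|=\prod_{a\ne0}p^{e_n(a)}$.

For $a\ne0$ with $e_n(a)\ge1$, the map $P_{e_n(a)-1,a}$ lies in $\mathcal P$, because $w_k(a)$ is nondecreasing in $k$. It generates a cyclic group of order $p^{e_n(a)}$, whose subgroup of order $p$ is generated by $\frac1p\binom ya$. The functions $\frac1p\binom ya$ are linearly independent over $\mathbb F_p$, so the sum of these cyclic groups is direct. Comparing orders gives
$$\mathcal P=\bigoplus_{a\in\Omega,\ 0<|a|\le n}\big\langle P_{e_n(a)-1,a}\big\rangle\cong\bigoplus_{a\ne0}\mathbb Z/p^{e_n(a)}.\tag{9}$$
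This proves the first isomorphism. Applying $\operatorname{Hom}(-,B)$ gives the second. ∎

Since $\operatorname{Hom}(M,\mathbb R/\mathbb Z)=\operatorname{Hom}(M,T)$, formula (9) also gives a basis, modulo constants, for the torus-valued polynomials on $A$ of degree at most $n$.

**Finitely generated groups.** Two standard reductions extend Theorem 2 to every finitely generated commutative group.

First let $A$ be finite, with Sylow subgroups $A_p$. Since $A_p$ is a retract of $A$, the $p$-group $M_p=I_{A_p}/I_{A_p}^{n+1}$ embeds in $I_A/I_A^{n+1}$. The $M_p$ generate $I_A/I_A^{n+1}$ under sums and products, and $M_pM_{p'}=0$ for $p\ne p'$. Hence
$$I_A/I_A^{n+1}=\bigoplus_pM_p.$$
Next let $A=\mathbb Z^d\oplus A_0$ with $A_0$ finite. Expanding in powers of the elements $[g]-1$, where $g$ runs over a basis of $\mathbb Z^d$, gives
$$\mathbb Z[A]/I_A^{n+1}\cong\bigoplus_{\nu\in\mathbb N^d,\ |\nu|\le n}\mathbb Z[A_0]/I_{A_0}^{\,n+1-|\nu|}.$$

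## 6. Arbitrary commutative groups

*Proof of Theorem 4.* Degrees are preserved by precomposing with a surjective homomorphism and by postcomposing with an injective one [CS, Lemma 3.9]. So for an active prime $p$, formula (1) has three consequences.

- We have $\delta^\circ(A,B)\ge\delta(\mathbb Z/p,\mathbb Z/p)=p-1$.
- If $B[p^\infty]$ has infinite exponent, then $\delta^\circ(A,B)\ge\delta(\mathbb Z/p,\mathbb Z/p^\beta)=\beta(p-1)$ for every $\beta$.
- Suppose $\sup_j|A/p^jA|$ is not finite. Each $A/p^jA$ is a direct sum of cyclic groups [K, Theorem 6], so $A$ has finite $p$-group quotients $A'$ of arbitrarily large order. For these, $\delta^\circ(A,B)\ge\delta(A',\mathbb Z/p)\ge\log_p|A'|$.

This proves the first assertion.

In the remaining case, $\bigoplus_{p\text{ active}}B[p^\infty]$ is a pure subgroup of $B$ of finite exponent. Such a subgroup is a direct summand [K, Theorem 7]. Thus
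$$B\cong B'\oplus\bigoplus_{p\text{ active}}B[p^\infty].$$
The degree of a map into a finite direct sum is the maximum of the degrees of its components. So we may treat the summands separately.

*The summand $B[p^\infty]$.* Let its exponent be $p^\beta$, and let $F:A\to B[p^\infty]$ have degree at most $n$. For large $j$, $p^\beta$ divides $\binom{p^j}i$ for all $1\le i\le n$. Then
$$\Delta_{p^jg}F=\sum_{i\ge1}\binom{p^j}i\Delta_g^iF=0\qquad\text{for all }g\in A.$$
So $F$ factors through $A_{(p)}$. Hence $\delta^\circ(A,B[p^\infty])=\delta(A_{(p)},B[p^\infty])$, which is given by (1) [CS, Theorem 4.9(c)].

*The summand $B'$.* The pair $(A,B')$ has no active prime. If $F:A\to B'$ has finite degree $n\ge1$, then $(g_1,\dots,g_n)\mapsto\Delta_{g_1}\cdots\Delta_{g_n}F(0)$ is a nonzero symmetric $n$-additive map.

Conversely, let $\phi:A^n\to B'$ be a nonzero symmetric $n$-additive map. Suppose $p\phi=0$ for some prime $p$. Then $B'[p]\ne0$, and $\phi$ vanishes whenever an argument lies in $pA$, so $pA\neq A$. This would make $p$ active for $(A,B')$. Hence the group of symmetric $n$-additive maps is torsion-free, and $n!\phi\ne0$. The map $F(y)=\phi(y,\dots,y)$ satisfies
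$$\Delta_{g_1}\cdots\Delta_{g_n}F=n!\,\phi(g_1,\dots,g_n),$$
so it has degree exactly $n$. This proves the formula for $\delta^\circ(A,B)$.

*Torsion domains.* Let $A$ be torsion, and let $\phi:A^n\to B'$ be $n$-additive with $n\ge2$. If $g_1$ has order $p^j$, then $\phi(g_1,\dots,g_n)$ is killed by $p^j$. So it vanishes if $B'[p]=0$. Otherwise $pA=A$, so $g_2\in p^jA$, and it vanishes again. Elements of prime power order generate $A$, so $\phi=0$. Hence $\sigma(A,B')\le1$, with equality exactly when $\operatorname{Hom}(A,B')\ne0$.

For $A=B=\mathbb Z(p^\infty)$ there is no active prime, so $\delta^\circ(A,B)=1$. ∎

For torsion-free groups, the term $\sigma$ takes every positive integer value. Let $Q_n\subset\mathbb Q$ be the subgroup generated by the numbers $p^{-n}$, with $p$ running over all primes. The $d$-additive maps $Q_1^d\to\mathbb Q$ are the maps $c\,y_1\cdots y_d$ with $c\in\mathbb Q$. Some nonzero one takes values in $Q_n$ exactly when $d\le n$. Hence
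$$\mathcal D(Q_1,Q_n)=\{-\infty,0,1,\dots,n,\infty\}.$$
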